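\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PG}{\mathcal P(G)}
\newcommand{\cH}{\mathcal H}
\newcommand{\W}{\mathcal W_g}
\newcommand{\ac}{{\rm abs}}
\newcommand{\sing}{{\rm sing}}

\title[Potentials for geodesics on graphs]{Potentials for geodesics in the set of probability measures on graphs: existence, jumps and blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Monge--Kantorovich metric which a concave mean induces on the probability simplex of a finite weighted graph. Gangbo, Li and Mou characterized its geodesics through a Hamilton--Jacobi potential of locally bounded variation, assuming a Poincar\'e inequality at both endpoints. We remove this assumption. We then determine exactly for which means the potential can always be chosen continuous, and for which means it can always be chosen bounded. No mean has both properties. For positive endpoints, an integral condition decides whether jumps occur. They do occur for the arithmetic, geometric and logarithmic means.
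\end{abstract}

\maketitle

\section{Introduction}

Geodesics of optimal transport are described, through duality, by solutions of a Hamilton--Jacobi equation. On a finite graph, the transport metrics introduced in \cite{CHLZ,Maas,Mielke} are Riemannian in the interior of the probability simplex, where this description reduces to a smooth Hamiltonian system. A geodesic may, however, start on the boundary of the simplex or reach it on the way. It is then unclear whether the dual problem has a solution, and how regular a solution can be. This manuscript addresses both questions.

Let $G=(V,E,\omega)$ be a finite connected weighted graph and let $\PG$ be its probability simplex. A symmetric, concave, $1$--homogeneous function $g$, which we call a mean, defines the Hamiltonian
\[
\cH(\rho,\phi)=\frac12\sum_{\{i,j\}\in E}\omega_{ij}\,g(\rho_i,\rho_j)(\phi_i-\phi_j)^2
\]
and a metric $\W$ on $\PG$ (cf. Section \ref{s:notation}). Gangbo, Li and Mou \cite[Theorem 5.10]{GLM} proved that
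\begin{equation}\label{eq:dual}
\frac12\W^2(\rho^0,\rho^1)=\sup_{\lambda\in H^1(0,1;\R^V)}\Bigl\{(\lambda(1),\rho^1)-(\lambda(0),\rho^0)\;\Big|\;H(\dot\lambda,\nabla_G\lambda)\le0\Bigr\},
\end{equation}
where $H(p,\nabla_G\phi)=\max_{\sigma\in\PG}\{(p,\sigma)+\cH(\sigma,\phi)\}$. Their main result \cite[Theorems 7.4 and 7.5]{GLM} assumes that a Poincar\'e function $\gamma_P$ is positive at $\rho^0$ and $\rho^1$. It states that the supremum is then attained in ${\rm BV}_{loc}(0,1;\R^V)$, and that a path $\rho$ with momentum $m$ is a geodesic exactly when, for some $\lambda$ in this class,
\begin{align}
&m_{ij}=g(\rho_i,\rho_j)\sqrt{\omega_{ij}}\,(\lambda_i-\lambda_j)&&\text{a.e.},\label{eq:c1}\\
&0=H(\dot\lambda^{\ac},\nabla_G\lambda)=(\dot\lambda^{\ac},\rho)+\cH(\rho,\lambda)&&\text{a.e.},\label{eq:c2}\\
&0=\max_i\frac{d\dot\lambda_i^{\sing}}{d\nu}=\Bigl(\frac{d\dot\lambda^{\sing}}{d\nu},\rho\Bigr)&&\nu\text{--a.e.}\label{eq:c3}
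\end{align}
Here $\dot\lambda^{\ac}$ and $\dot\lambda^{\sing}$ are the absolutely continuous and singular parts of $\dot\lambda$, and $\nu=|\dot\lambda^{\sing}|$. We call a maximizer $\lambda$ an optimal potential.

When $g(0,1)=0$, as for the logarithmic mean, the assumption on $\gamma_P$ excludes every boundary point of the simplex. Our first result, Theorem \ref{th:exist}, is that no assumption is needed. Every pair of endpoints has an optimal potential, \eqref{eq:c1}--\eqref{eq:c3} characterize all geodesics, and up to an additive constant
\[
-\frac{\Delta}{2(1-t)}\le\lambda_i(t)\le\frac{\Delta}{2t},\qquad\Delta:=\max\W^2 .
\]
These rates cannot be improved in general.

Most of our effort concerns the class ${\rm BV}_{loc}$ itself. One would like to discard the singular part, together with \eqref{eq:c3}, and to have bounds up to $t=0$ and $t=1$. Whether this can be done on all graphs is decided by three numbers:
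\[
h_0:=g(0,1),\qquad L:=\lim_{r\downarrow0}\partial_1g(r,1),\qquad I_g:=\int_0^1\frac{dr}{\sqrt{r\,g(r,1)}}.
\]
\begin{enumerate}
\item[(a)] Under the assumption $\gamma_P(\rho^0),\gamma_P(\rho^1)>0$, the singular part can always be discarded if and only if $I_g=\infty$. In that case the potential is smooth. If $I_g<\infty$, there are positive endpoints on a graph with ten vertices for which every optimal potential jumps (Theorem \ref{th:positive}).
\item[(b)] For arbitrary endpoints, it can always be discarded if and only if $L<\infty$ and $h_0=0$. In that case there is a locally Lipschitz optimal potential (Theorem \ref{th:continuous}).
\item[(c)] A bounded optimal potential always exists if and only if $L<\infty$ and $h_0>0$. This is also the exact condition for $\W^2$ to be Lipschitz on every graph (Theorem \ref{th:bounded}).
\end{enumerate}
In particular, there is no mean for which \eqref{eq:dual} is always attained in $H^1$. The table shows which of the three improvements are available for some common means. There $\Lambda(r,s)=(r-s)/(\log r-\log s)$.
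\begin{center}
\begin{tabular}{c|ccc}
$g(r,s)$&(a)&(b)&(c)\\ \hline
$(r+s)/2$&no&no&yes\\
$\Lambda(r,s)$, \ $\sqrt{rs}$, \ $(\sqrt r+\sqrt s)^2$&no&no&no\\
$rs/\Lambda(r,s)$&yes&no&no\\
$rs/(r+s)$&yes&yes&no
\end{tabular}
\end{center}

Let us compare these statements with earlier work. In \cite[Proposition 3.11]{GLM} a geodesic for the arithmetic mean joins two interior points and touches the boundary, but its potential is smooth. Erbar, Maas and Wirth \cite{EMW} gave another proof of \eqref{eq:dual} and used it to study the support of geodesics. We borrow their device of extending a subsolution from a subgraph by copying its values. Related duality formulas for nonlocal and unbalanced transport appear in \cite{SW,MWX}, and a relaxed dual problem for power mobilities in the continuum appears in \cite{CCN}. We know of no earlier example in which \eqref{eq:c3} is needed. The condition $I_g=\infty$ is the counterpart of V\'azquez's condition for the strong maximum principle \cite{Vazquez}. The last step in the proof of Lemma \ref{le:fill} adapts the energy method for dead cores (cf. \cite{DV}).

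Sections \ref{s:notation} and \ref{s:prelim} contain the notation and some preliminary facts. Optimal potentials are constructed in Section \ref{s:max}, and the positive parts of (a)--(c) are proved in Section \ref{s:reg}. Section \ref{s:pos} completes (a). The examples of Section \ref{s:ingr} are used in Section \ref{s:char} to complete (b) and (c).

\section{Notation}\label{s:notation}

The graph $G$ is simple and connected, has $n\ge2$ vertices, and carries weights $\omega_{ij}=\omega_{ji}>0$ on its edges. We write $i\sim j$ for adjacency and set $\omega^*=\max_i\sum_{j\sim i}\omega_{ij}$. The set of strictly positive elements of $\PG$ is $\mathcal P_0(G)$, and $\delta_i$ is the Dirac mass at $i$.

\medskip\noindent{\bf Means.} As in \cite{GLM}, $g:[0,\infty)^2\to[0,\infty)$ is continuous, symmetric, concave and $1$--homogeneous, and it is positive and $C^\infty$ on $(0,\infty)^2$. Set $h(r)=g(r,1)$ and $g_1=\partial_1g$. For $r,s>0$ we have $g_1(r,s)=h'(r/s)$ and $g_1(r,0)=h_0$. The function $h$ is nondecreasing, $h(r)/r$ is nonincreasing, and $h'(1)=h(1)/2$. We will use the following consequences of concavity and homogeneity:
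\begin{gather}
h_0(r+s)\le g(r,s)\le\tfrac12h(1)(r+s),\qquad s\,h(r)\le g(r,s)\le h(r)\quad(s\le1),\label{eq:g1}\\
g(r,s)\le Lr+h_0s\quad\text{if }L<\infty,\label{eq:g2}\\
g(r',s')\le r'g_1(r,s)+s'g_1(s,r)\quad(r,s>0).\label{eq:g3}
\end{gather}
Equality holds in \eqref{eq:g3} at $(r',s')=(r,s)$, and so $0\le rg_1(r,s)\le g(r,s)$. Since $g(r,s)\ge h(1)\min\{r,s\}$, the condition $\int_0^1g(r,1-r)^{-1/2}dr<\infty$ of \cite{GLM} holds automatically. Note that $h_0>0$ implies $I_g<\infty$, and that $I_g<\infty$ implies $h_0>0$ or $L=\infty$.

\medskip\noindent{\bf The Poincar\'e function.} We only need to know that $\gamma_P(\rho)>0$ if and only if the edges with $g(\rho_i,\rho_j)>0$ connect $V$ \cite[Lemma 3.4]{GLM}.

\medskip\noindent{\bf Paths and geodesics.} A path is a pair $(\rho,m)$, where $\rho\in H^1(0,1;\R^V)$ takes values in $\PG$, $m_{ij}=-m_{ji}\in L^2(0,1)$ and $\dot\rho_i=\sum_{j\sim i}\sqrt{\omega_{ij}}\,m_{ij}$. Its action is
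\[
\mathcal A(\rho,m)=\frac12\int_0^1F(\rho,m)\,dt,\qquad F(\rho,m)=\sum_{\{i,j\}\in E}\frac{m_{ij}^2}{g(\rho_i,\rho_j)},
\]
with $0/0=0$. The least action of a path from $\rho^0$ to $\rho^1$ is $\frac12\W^2(\rho^0,\rho^1)$, and minimizers are called geodesics. We take the following facts from \cite{Maas}, \cite[Proposition 3.7, Theorems 4.5 and 5.10]{GLM} and \cite[Theorem 3.3]{EMW}: $\W$ is a finite metric, any two points are joined by a geodesic with $F(\rho,m)=\W^2(\rho^0,\rho^1)$ a.e., and \eqref{eq:dual} holds. By \eqref{eq:dual}, $\W^2$ is jointly convex. Hence $\Delta<\infty$ and $\W^2(\sigma,\sigma')\le\frac\Delta2\sum_i|\sigma_i-\sigma_i'|$, so that $\W$ is continuous.

\medskip\noindent{\bf Subsolutions.} A subsolution is a map $\lambda:(0,1)\to\R^V$ with nonincreasing components such that $H(\dot\lambda^{\ac},\nabla_G\lambda)\le0$ a.e. We use right--continuous representatives. Set
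\[
a_i=-\dot\lambda_i^{\ac},\qquad e_{ij}=\tfrac12\omega_{ij}(\lambda_i-\lambda_j)^2,
\]
and call $a_i$ the \emph{rate} of the vertex $i$ and $e_{ij}$ the \emph{cost} of the edge $\{i,j\}$. The inequality $H\le0$ means
\begin{equation}\label{eq:sub}
\cH(\sigma,\lambda)=\sum_{\{i,j\}\in E}e_{ij}\,g(\sigma_i,\sigma_j)\le(a,\sigma)\qquad\forall\sigma\in[0,\infty)^V.
\end{equation}
Equivalently, $\lambda$ is monotone as above and, for all such $\sigma$ and all $s<t$,
\begin{equation}\label{eq:int}
(\lambda(t)-\lambda(s),\sigma)+\int_s^t\cH(\sigma,\lambda)\le0 .
\end{equation}
Subsolutions form a convex set. The values $\lambda_i(0)\in(-\infty,\infty]$ and $\lambda_i(1)\in[-\infty,\infty)$ are one--sided limits. With the convention $0\cdot\infty=0$, set
\[
J(\lambda)=(\lambda(1),\rho^1)-(\lambda(0),\rho^0)\in[-\infty,\infty).
\]
A subsolution is an \emph{optimal potential} if $J(\lambda)=\frac12\W^2(\rho^0,\rho^1)$. It is \emph{normalized} if $(\lambda(0),\rho^0)=0$.

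\medskip\noindent{\bf Calibration.} A subsolution $\lambda$ calibrates a path $(\rho,m)$ of finite action if \eqref{eq:c1}--\eqref{eq:c3} hold. As \eqref{eq:c1} determines $m$, we also say that $(\rho,\lambda)$ is a calibrated pair. The conditions then read
\[
\dot\rho=\nabla_\phi\cH(\rho,\lambda),\qquad(a,\rho)=\cH(\rho,\lambda),\qquad\rho_i\,\dot\lambda_i^{\sing}=0\quad\forall i.
\]
All these notions make sense on any interval $(t_0,t_0+T)$, where the least action is $\W^2/(2T)$. One returns to $(0,1)$ by passing to $\rho(t_0+Tt)$ and $T\lambda(t_0+Tt)$.

\medskip\noindent{\bf Covering an edge.} We say that $q,q'\ge0$ \emph{cover} the cost $e\ge0$ if $qr+q's\ge e\,g(r,s)$ for all $r,s\ge0$. This relation is symmetric in $q,q'$. It is equivalent to $q'\ge\Pi(e,q)$, where
\[
\Pi(e,q):=\sup_{u\ge0}\{e\,h(u)-qu\}.
\]
The function $\Pi$ is convex, lower semicontinuous, $1$--homogeneous, nondecreasing in $e$ and nonincreasing in $q$. It is finite and locally Lipschitz where $q>h_0e$. Since $h(u)-h_0u=u(h(1/u)-h_0)\to L$ as $u\to\infty$,
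\begin{equation}\label{eq:infinite}
\Pi(e,q)=\infty\qquad\text{if }L=\infty,\ e>0\text{ and }q\le h_0e .
\end{equation}

\section{Preliminaries}\label{s:prelim}

We first split \eqref{eq:sub} into conditions on single edges.

\begin{lemma}\label{le:shares}
Let $a\in\R^V$ and let $e_{ij}=e_{ji}\ge0$. Then \eqref{eq:sub} holds if and only if there are numbers $q_{ij}\ge0$, called shares, such that $\sum_{j\sim i}q_{ij}\le a_i$ at every vertex and $q_{ij},q_{ji}$ cover $e_{ij}$ on every edge.
\end{lemma}

\begin{proof}
Given shares, we obtain \eqref{eq:sub} by summing over the edges. Conversely, the set $K\subset[0,\infty)^V$ of vectors admitting shares is closed, convex and stable under the addition of nonnegative vectors. If $\sigma$ is strictly positive, the shares $e_{ij}g_1(\sigma_i,\sigma_j)$ show, by \eqref{eq:g3}, that $\inf_K(\cdot,\sigma)\le\sum e_{ij}g(\sigma_i,\sigma_j)$. Approximation from above extends this to all $\sigma\ge0$. If $a\notin K$, separation gives $\sigma\ge0$ with $(a,\sigma)<\inf_K(\cdot,\sigma)$, and so \eqref{eq:sub} fails.
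\end{proof}

The next lemma extends \cite[Lemma 6.4 and Remark 6.5]{GLM} to subsolutions which need not be integrable.

\begin{lemma}\label{le:weak}
Let $\lambda$ be a subsolution.
\begin{enumerate}
\item[(i)] For $0\le s<t\le1$ and $\sigma,\sigma'\in\PG$,
\[
(\lambda(t),\sigma')-(\lambda(s),\sigma)\le\frac{\W^2(\sigma,\sigma')}{2(t-s)}.
\]
\item[(ii)] If $(\rho,m)$ is a path of finite action from $\rho^0$ to $\rho^1$, then $J(\lambda)\le\mathcal A(\rho,m)$. Equality holds if and only if $\lambda$ calibrates $(\rho,m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a path of finite action and $0<s<t<1$, the product rule gives
\begin{equation}\label{eq:defect}
(\lambda(t),\rho(t))-(\lambda(s),\rho(s))=\frac12\int_s^tF(\rho,m)-\mathcal D((s,t]),
\end{equation}
where
\[
\mathcal D=\Bigl[\tfrac12F(\rho,m)-(\lambda,\dot\rho)+\cH(\rho,\lambda)\Bigr]dt+\bigl[(a,\rho)-\cH(\rho,\lambda)\bigr]dt+\sum_i\rho_i|\dot\lambda_i^{\sing}|.
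\]
The three terms are nonnegative, the first by Young's inequality. They vanish exactly when \eqref{eq:c1}, \eqref{eq:c2} and \eqref{eq:c3} hold, respectively. Applying \eqref{eq:defect} to a geodesic parametrized on $[s,t]$ proves (i) for interior times. The cases $s=0$ and $t=1$ follow by monotone limits.

By (i), $(\lambda(s),\rho(s))\le(\lambda(0),\rho^0)+\frac12\int_0^sF(\rho,m)$. Since $\lambda$ is bounded below near $0$, we also have $\liminf_{s\downarrow0}(\lambda(s),\rho(s))\ge(\lambda(0),\rho^0)$. Thus $(\lambda(s),\rho(s))\to(\lambda(0),\rho^0)$, and the same argument applies at $1$. Now \eqref{eq:defect} yields $J(\lambda)=\mathcal A(\rho,m)-\mathcal D((0,1))$, which proves (ii).
\end{proof}

Consequently, in a calibrated pair the path is a geodesic and the potential is optimal. Moreover, \emph{every optimal potential calibrates every geodesic with the same endpoints}.

\begin{lemma}\label{le:local}
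Suppose that $\lambda$ calibrates $(\rho,m)$, and let $i\sim j$.
\begin{enumerate}
\item[(i)] On $\{t\in(0,1)\mid\rho_i(t)>0\}$ the function $\lambda_i$ is locally Lipschitz, and
\[
a_i=\sum_{k\sim i}e_{ik}\,g_1(\rho_i,\rho_k)\le\frac{\cH(\rho,\lambda)}{\rho_i}\qquad\text{a.e.}
\]
\item[(ii)] If $L=\infty$, then $\lambda_i=\lambda_j$ a.e. on $\{\rho_i=0<\rho_j\}$.
\item[(iii)] If $\lambda'$ also calibrates $(\rho,m)$, then $\lambda_i'-\lambda_j'=\lambda_i-\lambda_j$ a.e. on $\{\rho_i\rho_j>0\}$. If $h_0>0$ or $L=\infty$, this holds a.e. on $\{\rho_i+\rho_j>0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a.e. $t$, the point $\rho(t)$ maximizes $\sigma\mapsto\cH(\sigma,\lambda)-(a,\sigma)$ over $[0,\infty)^V$. If $\rho_i>0$, the derivative in $\sigma_i$ vanishes. Together with \eqref{eq:c3}, this gives (i). If $\rho_i=0<\rho_j$, $L=\infty$ and $e_{ij}>0$, the right derivative in $\sigma_i$ is $+\infty$, which is impossible. This gives (ii). Finally, (iii) follows from \eqref{eq:c1} and (ii).
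\end{proof}

\section{Maximizer}\label{s:max}

Lemma \ref{le:weak} (i), applied with a Dirac mass at one end, shows that every subsolution satisfies
\begin{equation}\label{eq:apriori}
(\lambda(1),\rho^1)-\frac{\Delta}{2(1-t)}\le\lambda_i(t)\le(\lambda(0),\rho^0)+\frac{\Delta}{2t}.
\end{equation}
This estimate takes the place of the Poincar\'e inequality.

\begin{lemma}\label{le:compact}
Let $\rho^{0,k}\to\rho^0$ and $\rho^{1,k}\to\rho^1$ in $\PG$. Let $\lambda^k$ be subsolutions such that $(\lambda^k(0),\rho^{0,k})$ is bounded and
\[
(\lambda^k(1),\rho^{1,k})-(\lambda^k(0),\rho^{0,k})-\tfrac12\W^2(\rho^{0,k},\rho^{1,k})\longrightarrow0.
\]
Then a subsequence converges, outside a countable set, to an optimal potential for $(\rho^0,\rho^1)$.
\end{lemma}

\begin{proof}
By \eqref{eq:apriori} the monotone functions $\lambda_i^k$ are locally uniformly bounded. Helly's theorem gives a limit $\lambda$, which is a subsolution by \eqref{eq:int} and dominated convergence. If $s<t$ are points of convergence, monotonicity and the continuity of $\W$ give
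\[
(\lambda(t),\rho^1)-(\lambda(s),\rho^0)=\lim_k\bigl[(\lambda^k(t),\rho^{1,k})-(\lambda^k(s),\rho^{0,k})\bigr]\ge\tfrac12\W^2(\rho^0,\rho^1).
\]
Let $s\to0$ and $t\to1$, and use Lemma \ref{le:weak}.
\end{proof}

\begin{theorem}\label{th:exist}
Let $\rho^0,\rho^1\in\PG$ be arbitrary.
\begin{enumerate}
\item[(i)] The maximum of $J$ over all subsolutions is attained and equals $\frac12\W^2(\rho^0,\rho^1)$.
\item[(ii)] A path of finite action from $\rho^0$ to $\rho^1$ is a geodesic if and only if it satisfies \eqref{eq:c1}--\eqref{eq:c3} with some subsolution $\lambda$. Any optimal potential can serve as $\lambda$.
\item[(iii)] Every normalized optimal potential satisfies
\[
-\frac{\Delta}{2(1-t)}\le\lambda_i(t)\le\frac{\Delta}{2t}\qquad\forall i\in V,\ t\in(0,1).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The competitors in \eqref{eq:dual} are subsolutions, since \eqref{eq:sub} with $\sigma=\delta_i$ gives $\dot\lambda_i\le0$. Applying Lemma \ref{le:compact} to a normalized maximizing sequence, we obtain (i). Then (ii) follows from Lemma \ref{le:weak}, and (iii) from \eqref{eq:apriori}.
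\end{proof}

\begin{example}\label{ex:sharp}\rm
Let $G$ be a single edge of weight $1$ and let $g(r,s)=rs/(r+s)$. The functions
\[
\rho_1=\sin^2\frac{\pi t}2,\qquad\lambda_1=\pi\cot\frac{\pi t}2+\frac{\pi^2t}2,\qquad\lambda_2=-\pi\tan\frac{\pi t}2+\frac{\pi^2t}2
\]
and $\rho_2=1-\rho_1$ solve
\begin{equation}\label{eq:ham}
\dot\rho=\nabla_\phi\cH(\rho,\lambda),\qquad\dot\lambda=-\nabla_\rho\cH(\rho,\lambda).
\end{equation}
By \eqref{eq:g3} they form a calibrated pair. By Lemma \ref{le:local} the optimal potential is unique up to a constant. So the rates in (iii) are attained, and there may be no integrable optimal potential.
\end{example}

\section{Regular maximizers}\label{s:reg}

In this section $C$ denotes a constant depending only on $G$ and $g$, unless stated otherwise.

\begin{proposition}\label{pr:lip}
If $L<\infty$ and $h_0=0$, every pair of endpoints has a locally Lipschitz optimal potential with $|\dot\lambda_i|\le Ct^{-2}(1-t)^{-2}$.
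\end{proposition}

\begin{proof}
Let $\lambda$ be a normalized optimal potential. Set
\[
M(t)=\frac{\max\{\Delta/2,\ L\omega^*\Delta^2/8\}}{t^2(1-t)^2},\qquad\tilde\lambda_i(t)=\sup_{0<s\le t}\Bigl\{\lambda_i(s)-\int_s^tM\Bigr\}.
\]
Theorem \ref{th:exist} (iii) gives $\lambda_i(t)\le\tilde\lambda_i(t)\le\Delta/(2t)$. Hence the costs of $\tilde\lambda$ satisfy $L\sum_{j\sim i}\tilde e_{ij}\le M$. The function $\tilde\lambda_i$ is nonincreasing and $\tilde\lambda_i+\int_{1/2}^tM$ is nondecreasing. So $\tilde\lambda_i$ is locally Lipschitz, with rate at most $M$.

Fix a time at which $\lambda$ and $\tilde\lambda$ are differentiable and $\lambda$ admits shares. A vertex with $\tilde\lambda_i=\lambda_i$ has the same rate as before, and we keep its shares. A vertex with $\tilde\lambda_i>\lambda_i$ has rate $M$, and we give it the shares $L\tilde e_{ij}$. By \eqref{eq:g2} these cover its edges without help from its neighbors. Thus $\tilde\lambda$ is a subsolution. It is optimal because $\tilde\lambda(0)=\lambda(0)$ and $\tilde\lambda(1)\ge\lambda(1)$.
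\end{proof}

\begin{proposition}\label{pr:bdd}
If $L<\infty$ and $h_0>0$, every pair of endpoints has an optimal potential with $|\lambda_i|\le C$. Consequently $\W^2$ is Lipschitz on $\PG\times\PG$ for the Euclidean distance.
\end{proposition}

\begin{proof}
Let $\lambda$ be a normalized optimal potential and let $u_i=\lambda_i+\Delta$. Then $u_i\ge0$ on $(0,1/2]$ and $(u(0),\rho^0)=\Delta$, so that $u_{i_0}\le n\Delta$ for some vertex $i_0$. If $i\sim j$, then \eqref{eq:sub} with $\sigma=\delta_i$ gives $a_i\ge h_0e_{ij}$. For $t\le1/2$ it follows that
\[
u_i(t/2)\ge\int_{t/2}^ta_i\ge\frac{h_0\omega_{ij}t}4\bigl(u_j(t)-u_i(t/2)\bigr)_+^2 .
\]
Thus $tu_j(t)\le tu_i(t/2)+C\sqrt{tu_i(t/2)}$. Induction on the distance to $i_0$ yields $tu_j(t)\le Ct^{2^{-n}}$ for all $j$.

Set $K=2/(L\omega^*)$. Choose $\tau<1/2$, depending only on $G$ and $g$, such that $u_j(\tau)\le K/(2\tau)$ for all $j$. Let $\psi(t)=K/(t+\tau)$. Define $\tilde u_i=\min\{u_i,\psi\}$ on $(0,\tau)$ and $\tilde u_i=u_i$ on $[\tau,1)$. These functions are nonincreasing and bounded above by $K/\tau$. On $(0,\tau)$ we have $\tilde e_{ij}\le e_{ij}$ and
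\[
L\sum_{j\sim i}\tilde e_{ij}\le\tfrac12L\omega^*\psi^2=-\dot\psi .
\]
Give the shares $L\tilde e_{ij}$ to the vertices with $u_i>\psi$, and keep the other shares. Every share is at least $h_0\tilde e_{ij}$, so all the edges are covered by \eqref{eq:g2}. Hence $\tilde u$ is a subsolution, and $J(\tilde u)\ge J(u)$.

The same construction applies to $\frac12\W^2(\rho^0,\rho^1)-\lambda(1-t)$, which is a normalized optimal potential for $(\rho^1,\rho^0)$. It modifies $\lambda$ only on $(1-\tau,1)$ and provides a lower bound. Performing both modifications proves the first claim. By Lemma \ref{le:weak} (i), $\frac12\W^2$ then has a supporting affine function of slope at most $C$ at every point. This proves the second claim.
\end{proof}

\begin{lemma}\label{le:lipbdd}
If $\W^2$ is Lipschitz on $\PG\times\PG$, every pair of endpoints has a bounded optimal potential.
\end{lemma}

\begin{proof}
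Let $\lambda$ be a normalized optimal potential for endpoints in $\mathcal P_0(G)$. Then $\lambda(0)$ and $\lambda(1)$ are finite. The affine function $(\sigma,\sigma')\mapsto(\lambda(1),\sigma')-(\lambda(0),\sigma)$ supports $\frac12\W^2$ at an interior point. So the oscillations of $\lambda(0)$ and $\lambda(1)$ over $V$ are at most $C$. Normalization and monotonicity give $|\lambda_i|\le C$. Lemma \ref{le:compact} extends the conclusion to all endpoints.
\end{proof}

\begin{proposition}\label{pr:support}
If $I_g=\infty$, the support of a geodesic $\rho(t)$ does not depend on $t\in(0,1)$.
\end{proposition}

\begin{proof}
Set $\theta=\sqrt{h'}/h$ on $(0,1]$. Since $0<uh'(u)/h(u)\le1$, we have $u\theta(u)\le h(1)^{-1/2}$ and
\[
\theta(u)\ge\frac{uh'(u)}{h(u)}\frac1{\sqrt{uh(u)}}=\frac1{\sqrt{uh(u)}}-2\frac d{du}\sqrt{\frac u{h(u)}}.
\]
Hence $\theta$ is not integrable at $0$.

Let $\lambda$ be an optimal potential. Fix $t_0\in(0,1)$ and suppose that $Z=\{i\mid\rho_i(t_0)=0\}$ is not empty. Set $R=\max_{i\in Z}\rho_i$. There is $\delta\in(0,1)$ such that, near $t_0$, we have $\rho_k\ge\delta$ for $k\notin Z$ and $u:=R/\delta\le1$. Also, $\lambda$ is bounded near $t_0$. In what follows $C$ may depend on these bounds.

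At almost every time with $R>0$, there is $i\in Z$ with $R=\rho_i$ and $\dot R=\dot\rho_i$. The neighbors of $i$ in $Z$ contribute at most $CR$ to $|\dot\rho_i|$. For a neighbor $k\notin Z$ we have $g(\rho_i,\rho_k)\le h(u)$, and Lemma \ref{le:local} (i) gives $e_{ik}h'(u)\le a_i$. Therefore
\[
\theta(u)|\dot u|\le C\Bigl(1+\sum_{i\in Z}\sqrt{a_i}\Bigr).
\]
The right--hand side is integrable near $t_0$, and $u(t_0)=0$. So $u$ vanishes near $t_0$. Thus each set $\{\rho_i=0\}$ is both open and closed in $(0,1)$.
\end{proof}

\section{The singular part for positive endpoints}\label{s:pos}

When $I_g<\infty$, an empty vertex may start to fill at an interior time. We prove this in a form which allows us to prescribe the initial potential.

Suppose that $V$ is the disjoint union of nonempty sets $S$ and $Z$, that the subgraph induced on $S$ is connected, and that each $i\in Z$ has exactly one neighbor $\hat\imath$ in $S$. Let $\cH^S$ and $\cH^Z$ be the Hamiltonians of the two induced subgraphs. Following \cite{EMW}, we extend $\phi\in\R^S$ to $\hat\phi\in\R^V$ by setting $\hat\phi_i=\phi_{\hat\imath}$ for $i\in Z$.

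\begin{lemma}\label{le:fill}
Assume $I_g<\infty$. Let $\bar\rho\in\PG$ have support $S$, let $\bar\phi\in\R^S$, and suppose that
\begin{equation}\label{eq:slack}
\sum_{i\in Z}\sigma_i\,\partial_{\rho_{\hat\imath}}\cH^S(\rho,\phi)>\cH^Z(\sigma,\hat\phi)\qquad\forall\sigma\in[0,\infty)^Z\setminus\{0\}
\end{equation}
at $(\rho,\phi)=(\bar\rho,\bar\phi)$. Let $\mathcal N$ be a neighborhood of this point in $(0,\infty)^S\times\R^S$. Then there is a calibrated pair $(\rho,\lambda)$ on some interval $[0,T]$ such that
\begin{enumerate}
\item[(i)] $\rho(0)=\bar\rho$, $\lambda(0)|_S=\bar\phi$, $\rho(T)\in\mathcal P_0(G)$, and $(\rho,\lambda)|_S$ stays in $\mathcal N$;
\item[(ii)] $t_*:=\inf\{t\mid\rho(t)|_Z\ne0\}$ belongs to $[T/2,T)$, and $\lambda_i=\lambda_{\hat\imath}$ on $(0,t_*)$ for all $i\in Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\mathcal N$ is a closed ball of radius $2\delta$ about $(\bar\rho,\bar\phi)$, on which the two sides of \eqref{eq:slack} differ by at least $\kappa\sum_i\sigma_i$, with $\kappa>0$. Let $B\subset\R^S$ be the closed ball of radius $\delta$ about $\bar\phi$. Below, $c$ and $C$ are positive constants independent of $\phi$, $T$ and $\epsilon$.

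\emph{Step 1: a family of boundary value problems.} For $\phi\in B$, let $(\rho^\phi,\lambda^\phi)$ solve \eqref{eq:ham} on the subgraph $S$ with initial value $(\bar\rho,\phi)$. For small $T$, all these solutions stay in $\mathcal N$ on $[0,T]$. Extend $\rho^\phi$ by zero. By \eqref{eq:g3} and \eqref{eq:slack}, $(\rho^\phi,\hat\lambda^\phi)$ is a calibrated pair on $G$. In particular $\W^2(\bar\rho,\rho^\phi(T))=2T^2\cH^S(\bar\rho,\phi)$. Set
\[
\sigma^{\phi,\epsilon}=(1-\epsilon)\rho^\phi(T)+\epsilon\,(1/n,\dots,1/n),\qquad M=1+\max_{\phi\in B}\cH^S(\bar\rho,\phi).
\]
There is $\epsilon_0=\epsilon_0(T)>0$ such that $\W^2(\bar\rho,\sigma^{\phi,\epsilon})\le2T^2M$ for $\phi\in B$ and $0\le\epsilon\le\epsilon_0$.

Let $\rho$ be a constant speed geodesic from $\bar\rho$ to $\sigma^{\phi,\epsilon}$ on $[0,T]$, and let $\lambda$ be any optimal potential. Then $\cH(\rho,\lambda)\le M$ a.e., and so $|\dot\rho|\le C$. If $T$ is small, $\rho_i\ge c$ for $i\in S$, and Lemma \ref{le:local} (i) shows that $\lambda|_S$ is $C$--Lipschitz. We now fix $T$ so small that $(\rho,\lambda)|_S$ also moves by at most $\delta$.

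\emph{Step 2: prescribing the initial potential.} Let $\Gamma(\phi,\epsilon)$ be the set of vectors $\lambda(0)|_S$, where $\lambda$ ranges over the optimal potentials of Step 1 with $(\lambda(0),\bar\rho)=(\phi,\bar\rho)$. This set is nonempty and convex. By Lemma \ref{le:compact} and the uniform Lipschitz bound, the graph of $\Gamma$ over $B\times[0,\epsilon_0]$ is compact. Since $S$ is connected, Lemma \ref{le:local} (iii) gives $\Gamma(\phi,0)=\{\phi\}$.

Hence, for small $\epsilon>0$, the set--valued map $\phi\mapsto\bar\phi+\phi-\Gamma(\phi,\epsilon)$ sends $B$ into $B$. Kakutani's theorem gives a fixed point $\phi$, that is, $\bar\phi\in\Gamma(\phi,\epsilon)$. The corresponding pair $(\rho,\lambda)$ satisfies (i).

\emph{Step 3: the set $Z$ stays empty for a while.} For $i\in Z$ set $v_i=\lambda_i-\lambda_{\hat\imath}$ and $Q_i=\omega_{i\hat\imath}\,g(\rho_i,\rho_{\hat\imath})v_i^2$. Let
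\[
P=\sum_{i\in Z}\rho_iv_i,\qquad Y=\sum_{i\in Z}(Q_i+\rho_i).
\]
By \eqref{eq:c3}, $P$ is locally absolutely continuous. The continuity equation, Lemma \ref{le:local} (i) and \eqref{eq:slack} give, with sums over $Z$,
\begin{align*}
\sum\dot\rho_iv_i&=\sum Q_i+\bigl(\nabla_\phi\cH^Z(\rho,\lambda),v\bigr),\\
\sum\rho_ia_i&\le\tfrac12\sum Q_i+\cH^Z(\rho,\lambda),\\
\sum\rho_ia_{\hat\imath}&\ge\cH^Z(\rho,\lambda-v)+\kappa\sum\rho_i .
\end{align*}
Since $\cH^Z(\rho,\cdot)$ is a nonnegative quadratic form, we obtain
\begin{equation}\label{eq:virial}
\dot P\ge\tfrac12\sum Q_i+\kappa\sum\rho_i+\cH^Z(\rho,v)\ge cY .
\end{equation}
On the other hand, \eqref{eq:g1} gives $\rho_i|v_i|\le C\sqrt{Q_i}\,\rho_i/\sqrt{h(\rho_i)}$ when $\rho_i>0$. As $Q_i\le2M$ and $r/h(r)$ is nondecreasing,
\[
|P|\le C\Bigl(\sum_{i\in Z}\rho_i\Bigr)^{1/2},\qquad|P|\le C_1\Psi(Y),\quad\text{where }\Psi(y)=y\sqrt{\frac y{h(y)}}.
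\]
The first bound and \eqref{eq:virial} show that $P(0^+)=0$ and $0\le P\le C\sqrt\epsilon$.

The function $\Psi$ is an increasing bijection of $[0,\infty)$, with $0<\Psi'(y)\le\frac32\sqrt{y/h(y)}$ for $y>0$. Set $y=\Psi^{-1}(P/C_1)$, so that $y\le Y$. By \eqref{eq:virial}, $\dot y\ge c\sqrt{yh(y)}$ where $P>0$. If $P(T/2)>0$, then
\[
\frac{cT}2\le\int_0^{\Psi^{-1}(C\sqrt\epsilon)}\frac{du}{\sqrt{uh(u)}}.
\]
This is false for small $\epsilon$, because $I_g<\infty$. Thus $P=0$ on $(0,T/2)$, and $t_*\ge T/2$ by \eqref{eq:virial}. Clearly $t_*<T$.

On $(0,t_*)$ we have $P=0$, and hence $Q_i=0$ a.e. If $h_0>0$, this gives $v_i=0$. Otherwise $L=\infty$, and $v_i=0$ by Lemma \ref{le:local} (ii).
\end{proof}

We now attach an empty vertex to two neighbors with different potentials. One of them runs out of mass at the moment the other starts to fill.

\begin{proposition}\label{pr:ten}
If $I_g<\infty$, there are a graph with ten vertices and $\rho^0,\rho^1\in\mathcal P_0(G)$ such that every optimal potential jumps at $t=1/2$.
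\end{proposition}

\begin{proof}
\emph{Step 1: three vertices.} Let $G_3$ be the path $1\sim2\sim3$ with unit weights. Apply Lemma \ref{le:fill} with $S=\{1,2\}$, $\bar\rho=(\frac12,\frac12,0)$ and $\bar\phi=(1,0)$. Condition \eqref{eq:slack} holds because $\cH^Z=0$ and $h'(1)>0$. Call the resulting pair $(p,\ell)$, translate time so that $t_*=0$, and choose a small $\tau>0$ with $p_3(\tau)>0$.

On $[-\tau,\tau]$, $\ell$ is bounded. For $t<0$ we have $p_3=0$ and $\ell_3=\ell_2$, and the open set $O=\{t\in(0,\tau)\mid p_3(t)>0\}$ accumulates at $0$. If $\mathcal N$ was chosen small, then $p_1,p_2>0$, $\ell_1>\ell_2$, and for some $c_0>0$
\begin{equation}\label{eq:c0}
\tfrac12(\ell_1-\ell_2)^2\min\{g_1(p_1,p_2),\,g_1(p_2,p_1)\}\ge c_0 .
\end{equation}
In particular, the rates of $\ell_1$ and $\ell_2$ are at least $c_0$.

\emph{Step 2: a product.} On the grid $\{1,2,3\}^2$ with unit weights, set
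\[
\rho_{(x,y)}(t)=p_x(-t)\,p_y(t),\qquad\lambda_{(x,y)}(t)=\ell_y(t)-\ell_x(-t),\qquad|t|\le\tau .
\]
The rate of $(x,y)$ is the rate of $\ell_y$ at time $t$ plus that of $\ell_x$ at time $-t$. Use the shares of $\ell$ at time $t$ on the edges along which $y$ changes, and those at time $-t$ on the other edges. This shows that $\lambda$ is a subsolution. By the homogeneity of $g$, the three calibration identities for $(p,\ell)$ imply those for $(\rho,\lambda)$.

Add a vertex $z$, joined to $(1,3)$ and to $(3,1)$ by edges of weight $\eta$. Set $\rho_z=0$, and
\[
\lambda_z=\lambda_{(3,1)}\quad\text{for }t<0,\qquad\lambda_z=\lambda_{(1,3)}\quad\text{for }t>0 .
\]
This function is nonincreasing and has a jump, since
\begin{equation}\label{eq:jump}
\lambda_z(0^-)=-\lambda_z(0^+)=\ell_1(0)-\ell_3(0^+)\ge\ell_1(0)-\ell_2(0)>0 .
\end{equation}
The configuration is invariant under the symmetry which reverses time, changes the sign of $\lambda$ and exchanges $x$ and $y$. So it is enough to check the new edges for $t>0$.

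The edge from $z$ to $(1,3)$ has no cost. Choose $\eta$ so small that the cost $e$ of the edge from $z$ to $(3,1)$ satisfies $h(1)e\le c_0$. By \eqref{eq:g1}, two shares equal to $c_0/2$ cover it. The vertex $z$ has rate at least $c_0$. At $(3,1)$, the part of the rate coming from $\ell_3(-t)=\ell_2(-t)$ is at least $c_0$. This part is available, because the edge to $(2,1)$ has no cost. Neither new edge carries momentum, as $\rho_z=\rho_{(3,1)}=0$. Thus $(\rho,\lambda)$ is a calibrated pair on the graph $G$ with ten vertices.

\emph{Step 3: positive endpoints.} The support of $\rho(\tau)$ is $S=\{1,2\}\times\{1,2,3\}$. The only neighbor of $(3,y)$ in $S$ is $(2,y)$, and the only neighbor of $z$ in $S$ is $(1,3)$. At time $\tau$, each of these four empty vertices has the same potential as that neighbor.

Let $\alpha=\nabla_\rho\cH^{G_3}(p(\tau),\ell(\tau))$. By \eqref{eq:c0}, $\partial_{\rho_{(x,y)}}\cH^S\ge\alpha_y+c_0$ at time $\tau$ for $(x,y)\in S$. By \eqref{eq:g3} and the choice of $\eta$,
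\[
\cH^Z(\sigma,\lambda(\tau))\le\sum_y\alpha_y\sigma_{(3,y)}+\frac{c_0}2\bigl(\sigma_z+\sigma_{(3,1)}\bigr).
\]
So \eqref{eq:slack} holds. Lemma \ref{le:fill} continues the calibrated pair to $[\tau,\tau+T]$, with $\lambda$ continuous at $\tau$ and $\rho(\tau+T)\in\mathcal P_0(G)$. We continue it to $[-\tau-T,-\tau]$ by the symmetry. Both endpoints are now positive.

\emph{Step 4: the jump is forced.} Let $\lambda'$ be any optimal potential. It calibrates the path just constructed. For $t\in O$, the vertices $(1,1),(1,2),(1,3)$ carry mass. For $-t\in O$, so do $(1,1),(2,1),(3,1)$. Since $h_0>0$ or $L=\infty$, Lemma \ref{le:local} (iii) gives
\[
\lambda_z'-\lambda_{(1,1)}'=\lambda_z-\lambda_{(1,1)}\qquad\text{a.e. on }O\cup(-O).
\]
The components at $(1,1)$ are continuous at $0$, by Lemma \ref{le:local} (i). Taking one--sided limits, we find that $\lambda_z'$ has the same jump as in \eqref{eq:jump}. It remains to rescale time.
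\end{proof}

\begin{theorem}\label{th:positive}
\begin{enumerate}
\item[(i)] Assume $I_g=\infty$ and $\gamma_P(\rho^0),\gamma_P(\rho^1)>0$. Then every geodesic $\rho$ stays in $\mathcal P_0(G)$, the optimal potential $\lambda$ is unique up to a constant, and $(\rho,\lambda)$ is a $C^\infty$ solution of \eqref{eq:ham} on $[0,1]$.
\item[(ii)] Assume $I_g<\infty$. Then there are a graph and $\rho^0,\rho^1\in\mathcal P_0(G)$ which admit no continuous optimal potential.
\end{enumerate}
\end{theorem}

\begin{proof}
If $I_g=\infty$, then $h_0=0$, and so the endpoints are positive. By Proposition \ref{pr:support}, $\rho$ is positive on $[0,1]$. Lemma \ref{le:local} shows that $\lambda$ is unique up to a constant and that $(\rho,\lambda)$ solves \eqref{eq:ham} on $(0,1)$. As $\cH$ is conserved, the rates $a_i\le\cH/\rho_i$ are bounded. Hence the solution extends smoothly to $[0,1]$. Part (ii) is Proposition \ref{pr:ten}.
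\end{proof}

\section{Ingredients for endpoints on the boundary}\label{s:ingr}

In this section we assume $L=\infty$. We will force the potential to be singular at vertices which never carry mass.

Consider a star with a center, two leaves and unit weights. Put the mass $r$ at the center and $s=(1-r)/2$ at each leaf, and set
\[
D=2\sqrt{\frac{h(1)}{g(r,s)}}\ge2,\qquad b=\tfrac12D^2g_1(r,s),\qquad b^*=\tfrac12D^2g_1(s,r).
\]
Let $r$ solve $\dot r=2g(r,s)D$ on a bounded open interval $I$, on which $0<r<1$ and $D$ is bounded. Differentiation gives $\dot D=b^*-2b$. Let $\mu$ satisfy $\dot\mu=-2b$. With the potential $\mu$ at the center and $\mu-D$ at the leaves, we obtain a solution of \eqref{eq:ham}. By \eqref{eq:g3}, $b$ and $b^*$ cover the cost $D^2/2$, and
\begin{equation}\label{eq:tight}
br+b^*s=\tfrac12D^2g(r,s).
\end{equation}

\begin{definition}\rm
A \emph{diagram} is a finite connected weighted graph $U$, possibly a single vertex, with a nonempty finite family of \emph{legs}. Each leg is attached to a vertex and has a weight $\eta>0$ and a level $l\in\{-1,0,1,2\}$. A map $x:I\to\R^U$ is \emph{feasible} if each $\mu+x_u$ is nonincreasing and if, for a.e. $t$, there are shares $q_{uv}$ covering the costs $\frac12\omega_{uv}(x_u-x_v)^2$ such that
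\[
\sum_{v\sim u}q_{uv}+\sum_{\text{legs at }u}\Pi\bigl(\tfrac\eta2(x_u-l)^2,b\bigr)\le2b-\dot x_u^{\ac}\qquad\forall u\in U.
\]
\end{definition}

\begin{lemma}\label{le:diagram}
Suppose that a diagram $U$ admits a feasible map. Then there are a graph $G\supset U$ and endpoints in $\PG$ such that every optimal potential on $I$, after the addition of a constant, equals $\mu+x$ on $U$ for some feasible $x$.
\end{lemma}

\begin{proof}
Take four stars, indexed by the levels, and give each of them a quarter of the masses above. An \emph{upper copy} of level $l$ is a new vertex joined by a unit edge to the center of star $l$. A \emph{lower copy} is a new vertex joined by a unit edge to one of its leaves. The graph $G$ consists of $U$, the stars, and the following pieces, each made of fresh copies.
\begin{enumerate}
\item[(A)] For a leg at $u$ of weight $\eta$ and level $l$, take an upper copy $j$ and a lower copy $j'$ of level $l$. Join $j$ to $j'$ with weight $1$ and to $u$ with weight $\eta$.
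\item[(B)] For each ordered pair of levels with $|l-l'|=1$, join an upper copy of level $l$ to two lower copies of level $l'$, with weight
\[
w_{ll'}=\inf_I\frac{D^2}{(D+l-l')^2}>0 .
\]
\end{enumerate}
All vertices outside the stars have mass zero. Give the potential $\mu+l$ to the center and upper copies of level $l$. Give the potential $\mu-D+l$ to the leaves and lower copies of level $l$. On $U$ use $\mu+x$, with $x$ feasible.

Upper copies have rate $2b$, and we let them contribute $b$ to each of their two edges in (A) or (B). Lower copies contribute their rate $b^*$ to their one such edge. The edges attaching copies to stars have no cost. Thus we have a subsolution $\lambda$. Only the edges inside the stars carry momentum, so $\lambda$ calibrates the path.

Let $\lambda'$ be any optimal potential. By Lemma \ref{le:local} (i) and (iii), $\lambda'-\lambda$ equals a constant $c_l$ on star $l$ and its copies. Test \eqref{eq:sub} with the masses $(r,s,s)$ on a piece (B). By \eqref{eq:tight},
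\[
w_{ll'}\,(D+l-l'+c_l-c_{l'})^2\le D^2\qquad\text{on }I.
\]
The function $D+l-l'$ is bounded and at least $1$. The definition of $w_{ll'}$ therefore forces $c_l\le c_{l'}$. So all the $c_l$ are equal, and we may assume that they vanish.

Now take shares for $\lambda'$ and consider a piece (A). The share of $j'$ on $\{j,j'\}$ is at most $b^*$. By \eqref{eq:tight}, the share of $j$ on this edge is at least $b$. Hence the share of $j$ on $\{j,u\}$ is at most $b$, and that of $u$ is at least $\Pi(\frac\eta2(\lambda_u'-\mu-l)^2,b)$. Thus $\lambda'|_U-\mu$ is feasible.
\end{proof}

\begin{remark}\label{re:compare}\rm
Let $\Phi(t,x)$ be convex in $x$. We call a scalar function $x$ a \emph{lower solution} if $\mu+x$ is nonincreasing and $\dot x^{\ac}\le-\Phi(t,x)$ a.e. Suppose that $\dot\xi=-\Phi(t,\xi)$ and that $\Phi$ is locally Lipschitz near the graph of $\xi$. Let $\beta(t)$ be the right derivative of $\Phi(t,\cdot)$ at $\xi(t)$. Convexity gives $\frac d{dt}(\xi-x)\ge-\beta(\xi-x)$ in the sense of measures. Hence $(\xi-x)\exp\int\beta$ is nondecreasing.
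\end{remark}

\begin{proposition}\label{pr:unbounded}
If $L=\infty$ and $h_0>0$, there are a graph and endpoints for which every optimal potential is unbounded.
\end{proposition}

\begin{proof}
Start the star from $r(0)=0$, and choose $t_1>0$ with $r(t_1)\le1/3$. On $(0,t_1]$ the functions $D$ and $b^*$ are bounded, while $b$ is smooth and positive, with $b(0^+)=\infty$. Since $\dot D=b^*-2b$, the function $b$ is integrable and $\mu$ is bounded.

Let $U$ be one vertex with two legs of weight $\eta$ and levels $\pm1$. The feasible maps are the lower solutions for
\[
\Phi(t,x)=\Pi\bigl(\tfrac\eta2(x-1)^2,b\bigr)+\Pi\bigl(\tfrac\eta2(x+1)^2,b\bigr)-2b .
\]
This function is lower semicontinuous, and it is even and convex in $x$. It is locally Lipschitz on
\[
\Omega=\{(t,x)\mid|x|<R(t)\},\qquad R=\sqrt{2b/(h_0\eta)}-1,
\]
and it is infinite outside $\Omega$ by \eqref{eq:infinite}. Fix $\eta$ so large that $R(t_1)<0$.

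On any bounded range of $x$, the function $\Phi+2b$ is bounded for small $t$, because $b(0^+)=\infty$. By convexity it is also uniformly Lipschitz in $x$ there. So for each $k\in\mathbb N$ there is a solution $\xi_k$ of $\dot\xi=-\Phi(t,\xi)$ with $\xi_k(0)=k$. Let $(0,T_k)$ be its maximal interval of existence in $\Omega$. Then $T_k<t_1$.

\emph{Claim. If $x$ is a lower solution on $(0,T')$ with $T'\le t_1$ and $x(0^+)<k$, then $T_k>T'$ and $\xi_k>x$ on $(0,T')$.}

By Remark \ref{re:compare}, $\xi_k>x$ as long as both are defined. Suppose $T_k\le T'$. Since $\mu+\xi_k$ is monotone, $\xi_k$ has a limit at $T_k$, and $|\xi_k(T_k)|=R(T_k)$ by maximality. Lower semicontinuity gives $\dot\xi_k\to-\infty$ as $t\uparrow T_k$. So the positive function $R-\xi_k$ increases near $T_k$, which implies $\xi_k(T_k)=-R(T_k)<0$. Then $\beta\le0$ near $T_k$, and $\xi_k-x$ is nondecreasing there. This gives $x(T_k^-)<-R(T_k)$, whereas $|x|<R$ a.e. The claim follows.

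By the claim, $T_k$ increases to some $T\le t_1$, and $\xi_k$ increases to a function $\xi\le R$ on $(0,T)$. Fatou's lemma gives $\xi(t)-\xi(t')+\int_{t'}^t\Phi(\cdot,\xi)\le0$ for $t'<t$. So $\xi$ is feasible on $I=(0,T)$. Since $T_k\le T$ for every $k$, the claim also shows that every feasible $x$ on $I$ has $x(0^+)=\infty$. We conclude by Lemma \ref{le:diagram}.
\end{proof}

\begin{proposition}\label{pr:mirror}
If $L=\infty$ and $h_0=0$, there are a graph and endpoints for which every optimal potential has a jump.
\end{proposition}

\begin{proof}
\emph{Step 1: a rigid scalar inequality.} Start the star from $r(0)=1/3$. Choose $t_1>0$ such that $0<r<1$ and $b>0$ on $[-t_1,t_1]$. The function
\[
\Phi(t,x)=\sum_{l=-1}^1\Pi\bigl(\tfrac\eta2(x-l)^2,b\bigr)-2b
\]
is locally Lipschitz, and it is even and convex in $x$. Since $\Pi(e,b)\ge eh(1)-b$, we can fix $\eta$ so large that $\Phi\ge N(1+x^2)$ with $N>\max\{1,\pi/(2t_1)\}$. Let $\xi$ solve $\dot\xi=-\Phi(t,\xi)$ with $\xi(0)=0$, and let $I=(T_-,T_+)$ be its maximal interval. Then $\bar I\subset(-t_1,t_1)$, $\xi$ decreases from $+\infty$ to $-\infty$, and $|\xi(t)|\ge|t|$.

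We claim that $\xi$ is the only lower solution on $I$. Suppose that a lower solution satisfies $x<\xi$ at some time. By Remark \ref{re:compare} this persists up to $T_+$. Near $T_+$ we have $\xi<-1$, and we set $A=1-\xi$ and $B=1-x>A$. For $|l|\le1$ we have $(l-x)/(l-\xi)\ge B/A$. Since $\Pi(\theta e,b)\ge\theta\,\Pi(e,b)$ for $\theta\ge1$, it follows that $\Phi(t,x)\ge(B/A)^2\Phi(t,\xi)$. As $B$ is increasing,
\[
\frac1{B(t)}\ge\int_t^{T_+}\frac{\dot B^{\ac}}{B^2}\ge\int_t^{T_+}\frac{\dot A}{A^2}=\frac1{A(t)},
\]
which is a contradiction. The case $x>\xi$ is excluded by applying the same argument to $-x(-t)$ and $-\xi(-t)$.

\emph{Step 2: the diagram.} For $c,d\in\{0,1\}$ we introduce the following vertices.
\begin{itemize}
\item $X_c$ has three legs, of levels $c-1$, $c$ and $c+1$.
\item $M_{cd}$ has the same legs as $X_c$, except the one of level $d$. It is joined to $X_c$ and to $Y_d$.
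\item $Y_0$ and $Y_1$ have no legs. Both are joined to a last vertex $z$, which has no legs.
\end{itemize}
The two edges at $z$ have a small weight $\epsilon$. All other edges and all legs have weight $\eta$. Set
\[
v_{cd}=c+\xi-d,\qquad\pi_{cd}=\Pi\bigl(\tfrac\eta2v_{cd}^2,b\bigr).
\]
We check that the following map is feasible:
\[
x_{X_c}=x_{M_{cd}}=c+\xi,\qquad x_{Y_1}=1-\max\{t,0\},\qquad x_{Y_0}=\max\{-t,0\},\qquad x_z=\mathbf 1_{\{t<0\}}.
\]
The legs of $X_c$ use its whole rate, and its edges have no cost. The legs of $M_{cd}$ leave exactly $\pi_{cd}$. Since $|\xi(t)|\ge|t|$, we have $|x_{M_{cd}}-x_{Y_d}|\le|v_{cd}|$. So the edge $\{M_{cd},Y_d\}$ is covered by $\pi_{cd}$ and $b$. The edge $\{Y_1,z\}$ has a cost only for $t>0$, and the edge $\{Y_0,z\}$ only for $t<0$. At these times $Y_d$ has one unit of rate left, and $z$ has rate $2b$. This suffices when $\epsilon$ is small.

\emph{Step 3: every feasible map jumps.} Let $x$ be feasible. By Step 1, $x_{X_c}=c+\xi$, and the shares of $X_c$ on its edges vanish a.e. By \eqref{eq:infinite}, $x_{M_{cd}}=c+\xi$. So the share of $M_{cd}$ on $\{M_{cd},Y_d\}$ is at most $\pi_{cd}$.

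Fix $d$, and set $y=x_{Y_d}-d$ and $I_d=\{t\mid d-1<\xi(t)<d\}$. On this interval $v_{0d}<0<v_{1d}$. The function $v_{0d}$ vanishes at its left end, and $v_{1d}$ vanishes at its right end. Where $v_{cd}\ne0$, let $u_c>0$ be the least solution of $\frac\eta2v_{cd}^2h'(u)=b$. It exists because $h'$ decreases from $\infty$ to $0$, and it attains the supremum defining $\pi_{cd}$. The function
\[
\gamma_c:=\frac\eta2v_{cd}^2\,\frac{h(u_c)}{u_c}=b+\frac{\pi_{cd}}{u_c}\ge b
\]
is measurable and locally bounded on $\{v_{cd}\ne0\}$. The share $q_c$ of $Y_d$ on $\{M_{cd},Y_d\}$ satisfies $\pi_{cd}+q_cu_c\ge\frac\eta2(v_{cd}-y)^2h(u_c)$. Hence $q_c\ge b-2\gamma_cy/v_{cd}$. If $q$ is the share of $Y_d$ on $\{Y_d,z\}$, feasibility at $Y_d$ gives
\[
\dot y^{\ac}+\beta y\le-q\quad\text{a.e. on }I_d,\qquad\beta:=-\frac{2\gamma_0}{v_{0d}}-\frac{2\gamma_1}{v_{1d}}.
\]
Let $w=\exp\int\beta$. Then $wy$ is nonincreasing on $I_d$. The functions $v_{cd}$ are Lipschitz on $\bar I_d$, and $\gamma_c\ge\min b>0$. Therefore $\int\beta$ diverges to $-\infty$ at both ends of $I_d$, and $w$ tends to $0$ there. As $y$ is bounded on $I_d$, we conclude that $y=0$, and then that $q=0$ a.e. By \eqref{eq:infinite}, $x_z=d$ on $I_d$.

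The interval $I_1$ ends at $0$ and the interval $I_0$ starts at $0$. So $x_z$ jumps from $1$ to $0$ at $t=0$. We conclude by Lemma \ref{le:diagram}.
\end{proof}

\section{Characterization of the means admitting continuous or bounded potentials}\label{s:char}

We return to an arbitrary mean $g$.

\begin{theorem}\label{th:continuous}
The following are equivalent.
\begin{enumerate}
\item[(i)] $L<\infty$ and $h_0=0$.
\item[(ii)] On every graph, every pair of endpoints has a locally Lipschitz optimal potential with $|\dot\lambda_i|\le C(G,g)\,t^{-2}(1-t)^{-2}$.
\item[(iii)] On every graph, every pair of endpoints has an optimal potential which is continuous on $(0,1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{pr:lip} shows that (i) implies (ii), and (ii) clearly implies (iii). Suppose that (i) fails. If $h_0>0$, then $I_g<\infty$, and (iii) fails by Proposition \ref{pr:ten}. Otherwise $h_0=0$ and $L=\infty$, and (iii) fails by Proposition \ref{pr:mirror}.
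\end{proof}

By Example \ref{ex:sharp}, the exponent $2$ in (ii) cannot be lowered in general.

\begin{theorem}\label{th:bounded}
The following are equivalent.
\begin{enumerate}
\item[(i)] $L<\infty$ and $h_0>0$.
\item[(ii)] On every graph, $\W^2$ is Lipschitz on $\PG\times\PG$ for the Euclidean distance.
\item[(iii)] On every graph, every pair of endpoints has a bounded optimal potential, that is, one in ${\rm BV}(0,1;\R^V)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{pr:bdd}, (i) implies (ii). By Lemma \ref{le:lipbdd}, (ii) implies (iii). Suppose that (i) fails. If $h_0>0$, then $L=\infty$, and (iii) fails by Proposition \ref{pr:unbounded}. If $h_0=0$, take a single edge of weight $1$ and a constant speed geodesic from $\delta_2$ to $\delta_1$. By \eqref{eq:c1}, every optimal potential satisfies
\[
g(\rho_1,\rho_2)(\lambda_1-\lambda_2)^2=\W^2(\delta_2,\delta_1)>0\qquad\text{a.e.}
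\]
Since $g(\rho_1,\rho_2)\to0$ as $t\to0$, the potential is unbounded.
\end{proof}

\begin{corollary}
For every mean $g$ there are a graph and endpoints for which the supremum in \eqref{eq:dual} is not attained, even if $H^1$ is replaced by $W^{1,1}$.
\end{corollary}

\begin{proof}
A maximizer in $W^{1,1}$ is a bounded and continuous optimal potential. The conditions (i) of Theorems \ref{th:continuous} and \ref{th:bounded} exclude each other.
\end{proof}

\begin{remark}\rm
The singular parts exhibited here are jumps. We do not know whether a Cantor part can also be unavoidable.
\end{remark}

\end{document}
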